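\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the generic existence of homoclinic orbits]{A short proof of the generic existence of homoclinic orbits for area preserving diffeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Calvez and Sambarino proved that a $C^r$ generic area preserving diffeomorphism of a closed surface has hyperbolic periodic points, and that each of them has a transverse homoclinic point. We give a short proof. Its new step treats all isotopy classes at once, using Euler's formula and the finiteness of the area.
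\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poincar\'e came upon homoclinic orbits in celestial mechanics, and Smale's horseshoe later showed how much dynamics a single transverse one carries. Takens \cite{T} proved that they are typical among conservative diffeomorphisms in the $C^1$ topology. His perturbations are not small in the finer topologies, and progress there has relied on the topology of surfaces. The sphere was treated by Robinson \cite{R2} and Pixton \cite{Pi}. Oliveira \cite{O1,O2} treated the torus and certain isotopy classes in higher genus, and Xia \cite{X2} announced the case of maps isotopic to the identity. The general result is due to Le Calvez and Sambarino \cite{LS}, and our purpose is to give a simpler proof of it.

\begin{maintheorem}[Le Calvez--Sambarino]\label{t.intro}
Let $1\leq r\leq\infty$. A $C^r$ generic area preserving diffeomorphism of a closed orientable surface has hyperbolic periodic points, and each of them has a transverse homoclinic point.
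\end{maintheorem}

The proof in \cite{LS} has two halves. The first shows that if a generic map of a surface of genus $g$ has a hyperbolic periodic point without homoclinic points, then it has exactly $2g-2$ periodic points, with dense invariant manifolds. The second and longer half destroys such maps by perturbation. It uses the Nielsen--Thurston classification, a separate study of Dehn twists, the existence of transverse foliations, and rotation vectors of ergodic measures. Later work offers substitutes for the second half. One is the smooth closing lemma \cite{CPZ,EH}, which rests on periodic Floer homology. Another combines \cite{Lec} with the results of \cite{GLP} or \cite{Pr} on rational rotation vectors, which rest on forcing theory and on Floer homology respectively.

We replace the second half by an elementary argument. In the situation just described, long arcs of the invariant manifolds cut the surface into pieces, and nearly all of them are quadrilaterals with two periodic points as opposite vertices. If one iterates the two unstable sides of such a quadrilateral and keeps the stable sides, it stays embedded for a long time. Meanwhile its area varies linearly, at a rate equal to the flux through its diagonal. That flux must therefore be very small. If the flux of the map has been made suitably rational beforehand, this is impossible in a certain cyclic covering.

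The first half is also proved here in full. It follows the ideas of \cite[Sections 3--6]{LS}, rearranged so that the theorem of \cite{KLN} on periodic points in the frontier of a domain is no longer needed. Apart from classical facts on genericity, fixed points and twist maps, the only result we quote is Mather's 1981 theorem on invariant continua \cite{Ma}, which \cite{LS} uses as well.

The idea of making the flux rational in order to find homoclinic points is Xia's \cite{X2}, for maps isotopic to the identity. Rationality conditions in arbitrary isotopy classes appear in \cite{CPZ,EH}. What is new here, as far as we know, is Proposition \ref{p.nine} and the way it is applied.

\subsection{Precise statements}

Let $S$ be a closed connected surface of genus $g$, oriented by a smooth area form $\omega$, and let $\Diff^r_\omega(S)$ be the space of $C^r$ diffeomorphisms that preserve $\omega$, with the $C^r$ topology.\footnote{On a disconnected surface one applies the result to the return maps of the components.} A hyperbolic periodic point $z$ is called a \emph{saddle}. Its four \emph{branches} are the two halves of each of the curves $W^u(z)\setminus\{z\}$ and $W^s(z)\setminus\{z\}$. A \emph{homoclinic point} of $z$ is a point common to these two curves. Theorem \ref{t.intro} means the following.

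\begin{theorem}\label{t.main}
Let $1\leq r\leq\infty$. The maps that have a saddle, and all of whose saddles have a transverse homoclinic point, form a residual subset of $\Diff^r_\omega(S)$.
\end{theorem}

We will check the conclusion on an explicit dense set. Let $\cG(S)$ be the set of $f\in\Diff^\infty_\omega(S)$ such that:
\begin{itemize}
\item[(G1)] a periodic point that is not a saddle is elliptic, with eigenvalues that are not roots of unity;
\item[(G2)] all intersections between stable and unstable manifolds of saddles are transverse;
\item[(G3)] the first Birkhoff invariant of each elliptic periodic point is nonzero.
\end{itemize}
These conditions pass to positive powers of $f$ and to lifts to finite coverings.

Write $f_*$ for the action of $f$ on first homology, and put
$$E_f=\ker(f_*-\mathrm{Id})\subset H_1(S,\Z).$$
When we speak of flux, $\omega$ is scaled so that $S$ has area $1$. The \emph{flux} of a smooth map $f$ is the homomorphism $\Phi_f:E_f\to\R/\Z$ given by
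$$\Phi_f([c])=\int_C\omega \pmod 1,$$
where $C$ is an integer $2$-chain with $\partial C=f(c)-c$. We fix the integers
$$q_0=2\,(2g)!\cdot\#\mathrm{GL}_{2g}(\Z/9\Z),\qquad q=9q_0,$$
which depend only on $g$, and we consider one more condition:
\begin{itemize}
\item[(F)] either $E_f=0$, or $\Phi_f(E_f)$ is a finite group whose order is a multiple of $9q$.
\end{itemize}

\begin{theorem}\label{t.explicit}
If $f\in\cG(S)$ satisfies {\rm(F)}, then $f$ has a saddle, and each of its saddles has a transverse homoclinic point.
\end{theorem}

The two halves of the proof are the next two propositions. The first is essentially contained in \cite{LS}.

\begin{proposition}\label{p.structure}
Suppose that $f\in\cG(S)$ has a saddle without homoclinic points. Then:
\begin{enumerate}
\item $f$ has exactly $2g-2$ periodic points, and they are saddles;
\item the branches are dense in $S$ and pairwise disjoint;
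\item $E_f\neq0$.
\end{enumerate}
\end{proposition}

All paths and chains are piecewise smooth. We write $\alpha\simeq\beta$ if two paths are homotopic with fixed ends, and we then denote by $A(\alpha,\beta)$ the integral of $\omega$ over a homotopy from $\alpha$ to $\beta$. For $g\geq1$ this number does not depend on the homotopy, because $\pi_2(S)=0$.

\begin{proposition}\label{p.nine}
Suppose that $f\in\Diff^\infty_\omega(S)$ has $2g-2$ fixed saddles whose branches are invariant, dense and pairwise disjoint. Let $\varepsilon>0$. Among any nine of these saddles there are two distinct ones joined by a path $\delta$ such that
$$f(\delta)\simeq\delta\qquad\text{and}\qquad |A(\delta,f(\delta))|<\varepsilon .$$
\end{proposition}

\medskip
\textit{Organization of the article:} Section \ref{s.prelim} gathers the classical tools and shows that the hypotheses of Theorem \ref{t.explicit} hold on a dense set. Section \ref{s.graphs} describes the construction on which both propositions rest. They are proved in Sections \ref{s.structure} and \ref{s.nine}, and the theorems are deduced in Section \ref{s.proof}.

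\section{Preliminaries}\label{s.prelim}

\subsection{Lefschetz formula}

For $f\in\cG(S)$ and $n\geq1$, the map $f^n$ has finitely many fixed points. The index of such a point is $-1$ if it is a saddle whose branches are preserved by $f^n$, and $+1$ otherwise. The indices add up to $2-\tr f_*^n$. We will combine this with a standard fact.

\begin{lemma}\label{l.trace}
If $B\in\mathrm{GL}_b(\Z)$, then $\tr B^n\geq b$ for some $n\geq1$.
\end{lemma}

\begin{proof}
We may assume $b\geq1$. Let $\xi_1,\dots,\xi_b$ be the eigenvalues and let $0<\eta<1/b$. By recurrence of torus translations, there is $n\geq1$ with $\mathrm{Re}\,\xi_j^n\geq(1-\eta)|\xi_j|^n$ for all $j$. Since $\prod|\xi_j|=1$, the inequality of arithmetic and geometric means gives $\tr B^n\geq(1-\eta)b>b-1$. The trace is an integer.
\end{proof}

\subsection{Generic conservative diffeomorphisms}\label{ss.generic}

Robinson \cite{R1} showed that $\cG(S)$ is residual in $\Diff^\infty_\omega(S)$. We use this Kupka--Smale theorem in its usual local form: $\cG(S)$ contains a countable intersection of open sets, and any map can be brought into any one of these sets by an arbitrarily small perturbation, obtained by composing with finitely many area preserving diffeomorphisms supported in disks. (Nondegeneracy and transversality come from Sard's theorem, applied to finite dimensional families of such perturbations. The conditions on an elliptic orbit come from changing a jet at one of its points.)

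Let $f\in\cG(S)$. By Moser's twist theorem \cite{Mo}, an elliptic periodic point is surrounded by arbitrarily small periodic circles on which the return map is minimal, with distinct rotation numbers. Between two of them there are periodic points by the Poincar\'e--Birkhoff theorem, and hence saddles by the Lefschetz formula. So \emph{if $f$ has an elliptic periodic point, it has infinitely many saddles.} The existence of these circles and the absence of saddle connections also put $f$ under the hypotheses of Mather's results \cite[Section 5 and Corollary 8.3]{Ma}; see \cite{OC} for a recent account.

\begin{theorem}[Mather]\label{t.mather}
Let $f\in\cG(S)$, and let $K$ be a compact connected invariant set with more than one point.
\begin{enumerate}
\item The four branches of a saddle $z$ have the same closure, denoted $K(z)$.
\item A branch that meets $K$ is contained in $K$.
\item An invariant component $U$ of $S\setminus K$ is the interior of a compact surface with boundary, its prime end compactification, to which $f|_U$ extends as a homeomorphism with no fixed point on the boundary.
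\end{enumerate}
\end{theorem}

In the situation of (3), the Lefschetz formula on the compactification gives
\begin{equation}\label{e.domain}
\sum_{z\in U,\ f(z)=z}\mathrm{ind}(f,z)=1-\tr\big(f_*|H_1(U,\Q)\big).
\end{equation}

For distinct saddles we write $z\to z'$ if $W^u(z)$ meets $W^s(z')$. By (G2) and the $\lambda$-lemma, every saddle in a cycle of this relation has a homoclinic point.

\begin{lemma}\label{l.nested}
Let $p$ and $z$ be saddles of $f\in\cG(S)$ with $z\in K(p)$. Then $K(z)\subset K(p)$. If $z$ has a homoclinic point, so does $p$.
\end{lemma}

\begin{proof}
We may assume that $z\neq p$ and that both are fixed. The closed invariant set $K(p)$ accumulates on $z$, so by the local dynamics at a saddle it meets a branch of $z$. Theorem \ref{t.mather} then gives $K(z)\subset K(p)$.

Let $x$ be a homoclinic point of $z$. By the $\lambda$-lemma, the small arcs of $W^u(z)$ and $W^s(z)$ through $x$ are $C^1$ limits of other arcs of the same manifolds. Three such unstable arcs and two stable ones produce a small rectangle $R$, not containing $p$, whose boundary lies in $W^u(z)\cup W^s(z)$ and whose interior meets $W^u(z)$. As $W^u(z)\subset K(p)$, both $W^u(p)$ and $W^s(p)$ enter $R$, and so meet $\partial R$. Hence $p\to z\to p$.
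\end{proof}

\subsection{Flux}

The flux is well defined. Indeed, the chain $C$ is determined by $c$ up to a $2$-cycle, whose area is an integer, and adding $\partial C'$ to $c$ adds to $C$ the chain $f(C')-C'$, whose area is zero.

If $[c]\in E_{f^n}$, the cycle $\sigma=c+f(c)+\dots+f^{n-1}(c)$ satisfies $f(\sigma)-\sigma=f^n(c)-c$. So $[\sigma]\in E_f$ and $\Phi_{f^n}([c])=\Phi_f([\sigma])$. If moreover $[c]\in E_f$, then $[\sigma]=n[c]$. Therefore
\begin{equation}\label{e.powers}
n\,\Phi_f(E_f)\subset\Phi_{f^n}(E_{f^n})\subset\Phi_f(E_f).
\end{equation}

\begin{lemma}\label{l.dense}
The maps in $\cG(S)$ that satisfy {\rm(F)} are dense in $\Diff^r_\omega(S)$, for $1\leq r\leq\infty$.
\end{lemma}

\begin{proof}
Smooth maps are dense in $\Diff^r_\omega(S)$ by \cite{Z}, so we start from a smooth $f$. Let $\eta$ be a closed $1$-form, and let $h$ be the time one map of the vector field $X$ defined by $\iota_X\omega=\eta$. Then $h$ preserves $\omega$, we have $E_{h\circ f}=E_f$, and
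$$\Phi_{h\circ f}([c])=\Phi_f([c])+\int_c\eta .$$
So every homomorphism $E_f\to\R/\Z$ close to $\Phi_f$ is the flux of a smooth map close to $f$. If $E_f\neq0$, we choose one that takes rational values on a basis of $E_f$, the first value being of the form $(1+9qi)/(9q)^j$ with $i\in\Z$ and $j\geq1$. These fractions are irreducible and dense in $\R$. Thus we may assume that $f$ satisfies (F).

The smooth maps with the same action on homology and the same flux as $f$ form a closed subset $\mathcal X$ of $\Diff^\infty_\omega(S)$, which is thus a Baire space. It is stable under composition with area preserving diffeomorphisms supported in a disk, because every homology class has a representative that avoids the disk. By Robinson's theorem, $\cG(S)\cap\mathcal X$ is dense in $\mathcal X$.
\end{proof}

\subsection{Cyclic coverings}

A surjective homomorphism $\theta:H_1(S,\Z)\to\Z/m\Z$ defines a connected covering $\pi:S'\to S$ with deck group $\Z/m\Z$, in which a loop $c$ lifts to a loop exactly when $\theta([c])=0$. We give $S'$ the area form $\pi^*\omega$. If $\theta\circ f_*=\theta$, then $f$ has a lift, which commutes with the deck transformations. This always applies to some power of $f$. The saddles and branches of the lift are the lifts of those of $f$, and a homoclinic point projects to a homoclinic point.

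\section{Two graphs drawn along the branches}\label{s.graphs}

Stopping a branch at its first visit to a small set is a device of \cite{R2,O1}. The form used here, and Lemma \ref{l.matrix}, come from \cite[Section 5]{LS}, where $N=1$. We will also need $N$ large.

Let $z_1,\dots,z_k$ be distinct fixed saddles of $f$ with invariant branches. Let $d$ be a nonperiodic point that lies in the closure of each of these $4k$ branches. Fix $N\geq1$ and a closed coordinate disk $D$ centered at $d$, so small that $D,f(D),\dots,f^N(D)$ are pairwise disjoint. These disks contain no $z_i$.

Follow each unstable branch from its saddle to its first point in $D$, and continue along a radius of $D$ to $d$. This gives $2k$ \emph{unstable edges}, which form an embedded graph $G^u$. In the same way, follow each stable branch from its saddle to its first point in $f^N(D)$, and continue along the image of a radius to $f^N(d)$. This gives $2k$ \emph{stable edges}, which form an embedded graph $G^s$.

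\begin{lemma}\label{l.gate}
Let $e$ be an unstable edge at $z_i$ and $e'$ a stable edge at $z_j$. For $0\leq n<N$,
$$f^n(e)\cap e'\subset W^u(z_i)\cap W^s(z_j).$$
\end{lemma}

\begin{proof}
Since $f^n(e)\subset W^u(z_i)\cup f^n(D)$ and $e'\subset W^s(z_j)\cup f^N(D)$, it suffices to show that $f^n(e)$ misses $f^N(D)$ and that $e'$ misses $f^n(D)$.

Suppose that $x\in e$ and $f^n(x)\in f^N(D)$. Then $x\notin D$, so $x$ is on the branch. The point $f^{n-N}(x)$ belongs to $D$ and comes before $x$ on that branch, contrary to the definition of $e$. Likewise, a point $y\in e'\cap f^n(D)$ would be preceded on its stable branch by $f^{N-n}(y)\in f^N(D)$.
\end{proof}

The two unstable edges at $z_i$ form a loop $\lambda_i^u$, and the two stable edges form a loop $\lambda_i^s$. We orient them arbitrarily and write $\wedge$ for the intersection number.

\begin{lemma}\label{l.matrix}
Suppose that $f\in\cG(S)$ and that no $z_i$ has a homoclinic point. Then $\lambda_i^u\wedge\lambda_i^s=\pm1$, and the matrix $(\lambda_i^u\wedge\lambda_j^s)_{i,j}$ is invertible. In particular $k\leq2g$.
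\end{lemma}

\begin{proof}
By Lemma \ref{l.gate}, the loops $\lambda_i^u$ and $\lambda_i^s$ meet only at $z_i$, where they cross. For $i\neq j$, the loops $\lambda_i^u$ and $\lambda_j^s$ are disjoint unless $z_i\to z_j$. This relation has no cycle among the $z_i$, so the matrix is triangular after reordering.
\end{proof}

\section{Proof of Proposition \ref{p.structure}}\label{s.structure}

In this section $f\in\cG(S)$, and the graphs are built with $N=1$. Replacing $f$ by a power changes neither the saddles nor their branches, so Lemma \ref{l.matrix} applies to periodic saddles as well.

Say that a set $K=K(p)$ is \emph{exceptional} if every saddle $z\in K$ has no homoclinic point and satisfies $K(z)=K$. Lemma \ref{l.matrix}, with $d$ on a branch of $p$, shows that such a set contains at most $2g$ saddles.

\begin{lemma}\label{l.exists}
If some saddle has no homoclinic point, there is an exceptional set.
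\end{lemma}

\begin{proof}
Consider the sets $K(z)$, where $z$ has no homoclinic point. A strictly decreasing chain $K(z_1)\supsetneq\dots\supsetneq K(z_k)$ of them has $k\leq2g$, by Lemma \ref{l.matrix} with $d$ on a branch of $z_k$. So one of these sets is minimal for inclusion. It is exceptional by Lemma \ref{l.nested}.
\end{proof}

We now count fixed points in the complementary domains, as in \cite{FL,X1,LS}.

\begin{lemma}\label{l.two}
The complement of an exceptional set $K$ has at most two components.
\end{lemma}

\begin{proof}
Homology is taken with rational coefficients. The map $H_1(S\setminus K)\to H_1(S)$ is injective. Indeed, a $2$-chain with boundary in $S\setminus K$ has constant multiplicity on the connected set $K$, and subtracting a multiple of $[S]$ makes this multiplicity zero. In particular, all but finitely many components of $S\setminus K$ are disks.

Suppose that there are at least three components. Let $W$ be the union of a finite number $w\geq3$ of them, including all those that are not disks. Let $z_1,\dots,z_k$ be the saddles in $K$. The components are periodic because $f$ preserves area. So, passing to a power, we may assume that $f$ fixes the $z_i$, their branches, and each component of $W$.

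We apply the Lefschetz formula to $f^n$. The fixed points in $K$ contribute at least $-k$. By \eqref{e.domain}, each component outside $W$ contributes $1$ or $0$, according to whether it is invariant by $f^n$ or not. Applying \eqref{e.domain} to the components of $W$ as well, we get
$$2-\tr\big(f^n_*|H_1(S)\big)\ \geq\ w-\tr\big(f^n_*|H_1(W)\big)-k .$$
On the quotient $H=H_1(S)/H_1(W)$ this reads $\tr(f^n_*|H)\leq k+2-w<k$, for every $n\geq1$. The image of $H_1(S,\Z)$ is an invariant lattice in $H$, so Lemma \ref{l.trace} gives $\dim H<k$.

On the other hand, choose finitely many loops in $W$ that span $H_1(W)$, and build the graphs with $d$ on a branch of $z_1$. If $D$ is small, the loops $\lambda_j^s\subset K\cup f(D)$ miss the chosen loops. So the $k$ linear forms $c\mapsto c\wedge\lambda^s_j$ are defined on $H$. They are independent by Lemma \ref{l.matrix}, and $\dim H\geq k$, a contradiction.
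\end{proof}

\begin{lemma}\label{l.all}
An exceptional set $K$ is equal to $S$.
\end{lemma}

\begin{proof}
Suppose that $S\setminus K$ has a component $U$. Take a saddle $p\in K$, which we may assume fixed with invariant branches, and a point $d$ on one of its branches. Build the loops $\lambda^u$ and $\lambda^s$ at $p$. The homomorphism
$$\theta:H_1(S,\Z)\to\Z/3\Z,\qquad \theta(c)=c\wedge\lambda^s \pmod 3,$$
is nonzero on $\lambda^u$. As in the previous proof, it vanishes on the loops of $U$ once $D$ is small. There are finitely many homomorphisms to $\Z/3\Z$, so the same $\theta$ occurs for a sequence of disks $D$ shrinking to $d$.

Let $\pi:S'\to S$ be the covering defined by $\theta$, and lift a power of $f$ to $S'$. The set $\pi^{-1}(U)$ has three components, and they are components of the complement of $K'=\pi^{-1}(K)$. To contradict Lemma \ref{l.two}, it remains to show that $K'$ is exceptional.

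Let $p'$ be a lift of $p$. As $\lambda^u$ does not lift to a loop, the two unstable branches of $p'$ reach two different lifts of $D$. Letting $D$ shrink, we see that $K(p')$ contains two lifts of $d$. One of them lies on a branch of $\tau(p')$, for a deck transformation $\tau\neq\mathrm{Id}$. By Theorem \ref{t.mather},
$$\tau(K(p'))=K(\tau(p'))\subset K(p').$$
Since $\tau$ generates the deck group, $K(p')=K'$. This holds for each lift $p'$ of $p$.

Now let $z'$ be any saddle in $K'$. It has no homoclinic point, since $\pi(z')$ has none. The set $K(z')$ projects onto $K(\pi(z'))=K$, so it contains a lift of $p$. By Lemma \ref{l.nested}, $K(z')=K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.structure}]
By Lemmas \ref{l.exists} and \ref{l.all}, $S$ itself is exceptional. So $f$ has a finite number $k$ of saddles, none of them has a homoclinic point, and all branches are dense. By Section \ref{ss.generic}, there is no elliptic periodic point.

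Orient the unstable direction at each saddle, and let $B$ be the $k\times k$ signed permutation matrix that records the action of $Df$ on these directions. The indices of the fixed points of $f^n$ add up to $-\tr B^n$. Hence
$$\tr f_*^n=2+\tr B^n=\tr(I_2\oplus B)^n\qquad\text{for all }n\geq1 .$$
The invertible matrices $f_*$ and $I_2\oplus B$ therefore have the same eigenvalues, with multiplicities. So $2g=k+2$, and $1$ is an eigenvalue of $f_*$. This proves (1) and (3).

To finish (2), we exclude a point $x\in W^u(z)\cap W^s(z')$ with $z\neq z'$, by a separation argument of the kind used in \cite{O2,XZ}. We may assume that all branches are invariant. The arcs of $W^u(z)$ and of $W^s(z')$ from $x$ to $f^{2g+1}(x)$ have at least $2g+2$ common points, and finitely many by (G2). Their union is a graph whose first Betti number exceeds $2g$, so it disconnects $S$. But a stable branch of $z$ is connected, dense and disjoint from this graph, which is absurd.
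\end{proof}

\section{Proof of Proposition \ref{p.nine}}\label{s.nine}

Put $k=2g-2$ and let $a$ be the area of $S$. Choose $N\geq2$ with $4ka/(N-1)<\varepsilon$. Build $G^u$ and $G^s$ from all $k$ saddles, with this $N$ and any nonperiodic point $d$. The branches are pairwise disjoint, so by Lemma \ref{l.gate} the graphs $f^n(G^u)$ and $G^s$ meet only at the saddles when $0\leq n<N$. For these $n$,
$$G_n=f^n(G^u)\cup G^s$$
is a connected embedded graph with $4k$ edges and $k+2$ vertices. The vertices are the saddles, the \emph{sink} $f^n(d)$ and the \emph{source} $f^N(d)$.

We identify $G_0$ with $G_n$, using $f^n$ on $G^u$ and the identity on $G^s$. This respects the cyclic order of the edges at every vertex, because $f$ preserves the orientation and each branch. By a \emph{corner} we mean one of the $2k$ sectors between consecutive edges at the sink. A \emph{face} of $G_n$ is a component of $S\setminus G_n$.

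One walks along the boundary of a face by turning, at each vertex, to the next edge in the cyclic order. Stable and unstable edges alternate around a saddle, so such a walk visits the vertices in the pattern
$$\text{sink, saddle, source, saddle, sink,}\ \dots$$
In particular every face contains a corner. We call a face a \emph{quadrilateral} if it is a disk and contains only one corner. Its boundary walk then has four edges.

\begin{lemma}\label{l.euler}
For $0\leq n<N$, all but at most four corners of $G_n$ lie in quadrilaterals.
\end{lemma}

\begin{proof}
The Euler characteristics of the faces add up to
$$\chi(S)-\chi(G_n)=-k-(2-3k)=2k-2 .$$
A disk contributes $1$ and any other face at most $0$. If $x$ is the number of quadrilaterals and $y$ the number of other disks, then $x+y\geq2k-2$. Counting corners gives $x+2y\leq2k$. Hence $x\geq2k-4$.
\end{proof}

Call a corner \emph{good} if it lies in a quadrilateral both in $G_0$ and in $G_1$. At most eight corners are not good.

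\begin{lemma}\label{l.area}
Suppose that the two edges of a good corner come from distinct saddles $z$ and $z'$, and let $\alpha\subset G^u$ be the path from $z$ to $z'$ that they form. Then $f(\alpha)\simeq\alpha$ and
$$|A(\alpha,f(\alpha))|\leq\frac{2a}{N-1}.$$
\end{lemma}

\begin{proof}
The quadrilateral of $G_0$ at this corner has boundary $\alpha\beta^{-1}$, where $\beta$ is a path from $z$ to $z'$ made of two stable edges. Boundary walks depend only on the cyclic orders, so the quadrilateral of $G_1$ at the same corner has boundary $f(\alpha)\beta^{-1}$, with the same $\beta$. Thus $\alpha\simeq\beta\simeq f(\alpha)$. By iteration, $f^n(\alpha)\simeq\beta$ for all $n\geq0$.

For $0\leq n<N$, the loop $f^n(\alpha)\beta^{-1}$ is a cycle of the embedded graph $G_n$ through four distinct vertices. It is simple and contractible, so it bounds an embedded disk. Therefore
$$|A(\beta,f^n(\alpha))|\leq a .$$
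On the other hand, since $f$ preserves $\omega$,
\begin{align*}
A(\beta,f^n(\alpha))&=A(\beta,\alpha)+\sum_{j=0}^{n-1}A\big(f^j(\alpha),f^{j+1}(\alpha)\big)\\
&=A(\beta,\alpha)+n\,A(\alpha,f(\alpha)).
\end{align*}
Comparing $n=0$ with $n=N-1$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.nine}]
Cut the cyclic sequence of edges at the sink at each corner that is not good. This leaves at most eight blocks. Choose one unstable edge at each of the nine given saddles. Two of these edges lie in the same block, so one passes from the first to the second across at most $2k$ good corners. Ignore the corners whose two edges come from the same saddle, and concatenate the paths $\alpha$ of the others. The result is a path $\delta$ between two of the nine saddles. By Lemma \ref{l.area}, $f(\delta)\simeq\delta$ and
$$|A(\delta,f(\delta))|\leq \frac{4ka}{N-1}<\varepsilon .$$
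\end{proof}

\section{Proof of Theorems \ref{t.explicit} and \ref{t.main}}\label{s.proof}

\subsection{Homoclinic points}

Let $f\in\cG(S)$ satisfy (F), and suppose that a saddle $p$ has no homoclinic point. By Proposition \ref{p.structure}, $f$ has $2g-2$ saddles and $E_f\neq0$. By (F) and \eqref{e.powers}, the image of $\Phi_{f^q}$ is the group $\frac1M\Z/\Z$, for some multiple $M$ of $9$. So
$$\theta=M\,\Phi_{f^q}\pmod 9$$
is a surjective homomorphism from $E_{f^q}$ to $\Z/9\Z$. The subgroup $E_{f^q}$ is the kernel of an endomorphism of $H_1(S,\Z)$, hence a direct summand. We extend $\theta$ to $H_1(S,\Z)$ and consider the associated covering $\pi:S'\to S$, of degree nine.

By the choice of $q_0$, the map $f^{q_0}$ fixes every saddle and every branch, and acts trivially on homology modulo $9$. So it has a lift that commutes with the deck group. On the fiber over a saddle this lift acts as a deck transformation. Its ninth power $F$ is thus a lift of $f^q$ that fixes all of its own saddles and branches.

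The map $F$ belongs to $\cG(S')$, and the lifts of $p$ have no homoclinic point. By Proposition \ref{p.structure}, $F$ satisfies the hypotheses of Proposition \ref{p.nine}. We apply the latter to the nine lifts of $p$, with $\varepsilon=1/M$. It gives a path $\delta$ between two distinct lifts such that $F(\delta)\simeq\delta$ and $|A(\delta,F(\delta))|<1/M$.

The projection $c=\pi(\delta)$ is a loop. Projecting the homotopy, we see that $[c]\in E_{f^q}$ and
$$\Phi_{f^q}([c])=A(\delta,F(\delta))\pmod 1 .$$
So $A(\delta,F(\delta))$ is a multiple of $1/M$, and hence is zero. It follows that $\theta([c])=0$, so that $c$ lifts to a loop. This is a contradiction, because the ends of $\delta$ are distinct.

Thus every saddle of $f$ has a homoclinic point, which is transverse by (G2).

\subsection{Existence of a saddle}

To complete the proof of Theorem \ref{t.explicit} it is enough, by Section \ref{ss.generic}, to find a periodic point. For $g=0$ the Lefschetz formula provides one. For $g\geq2$ it does so too, by Lemma \ref{l.trace}. For $g=1$ the fact we need is due to Conley and Zehnder \cite{CZ} and to Addas-Zanata \cite{Ad}. We include a short deduction from two classical fixed point theorems.

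We may take $S=\R^2/\Z^2$ and $\omega=dx\wedge dy$. If $\tr f_*\neq2$, there is a fixed point. Otherwise $f_*$ is unipotent. By (F) and \eqref{e.powers}, after passing to a power we have $\Phi_f=0$. In suitable linear coordinates, $f$ acts on homology like
$$T(x,y)=(x+ly+b,\,y),\qquad l\in\Z,\ b\in\R .$$
Recall that an area preserving diffeomorphism of the torus with trivial action on homology and zero flux is the time one map of a time dependent Hamiltonian, and that such a map has a fixed point \cite{CZ}. This settles the case $l=0$.

Let $l\neq0$. The flux of $h=T^{-1}\circ f$ vanishes on the horizontal loop, and we choose $b$ so that it vanishes on the vertical loop. Then $h$ is generated by a Hamiltonian $H_t$. Lift $H_t$ to $\R/\Z\times\R$ and multiply it by a cutoff function of $y$, with slope at most $2$, equal to $1$ for $|y|\leq R$ and to $0$ for $|y|\geq R+1$. The resulting flow has speed bounded by a constant $C$ independent of $R$. Let $h_R$ be its time one map.

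For large $R$, the map $T\circ h_R$ preserves the annulus $|y|\leq R+1$, and its natural lift to the plane moves the two boundary lines in opposite directions. By the Poincar\'e--Birkhoff theorem, this lift has a fixed point $(x,y)$. Necessarily $|ly+b|\leq C$. So for large $R$ the trajectory of this point stays in the region where the cutoff equals $1$, and the point projects to a fixed point of $f$. Theorem \ref{t.explicit} is proved. \qed

\subsection{Proof of Theorem \ref{t.main}}

For $n\geq1$, let $\cO_n$ be the set of $f\in\Diff^r_\omega(S)$ such that $f$ has a saddle, and every fixed point of $f^n$ either has nonreal eigenvalues for $Df^n$ or is a saddle with a transverse homoclinic point. For such a map, $f^n$ has finitely many fixed points. Under a $C^1$ small perturbation they persist with their type, and no others appear. Saddles and transverse homoclinic points persist as well. So $\cO_n$ is open. It is dense by Lemma \ref{l.dense} and Theorem \ref{t.explicit}. Every map in the residual set $\bigcap_{n\geq1}\cO_n$ has the required properties. \qed

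\end{document}
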